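\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\coFree}{coFree}
\DeclareMathOperator{\CoAlg}{ComCoAlg}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ev}{ev}
\newcommand{\tot}{\operatorname{oblv}_{\mathrm{gr}}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\ch}{\mathrm{ch}}
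\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title[A short construction of free factorization algebras]{A short construction of free factorization algebras in algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H\^o's theorem that the free factorization algebra on a sheaf is the $!$-pushforward of its external powers from the configuration space to the Ran space. The coalgebra structure, the factorization property and the universal property are all derived from one computation on the locus of disjoint configurations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Factorization algebras were defined on curves by Beilinson and Drinfeld \cite{BD}, and in all dimensions by Francis and Gaitsgory \cite{FG}. For constructible sheaves, H\^o \cite{Ho17} showed that free factorization algebras exist and are built from configuration spaces. He used this to carry Knudsen's results on the homology of configuration spaces \cite{Kn17} over to algebraic geometry.

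Other routes to the cohomology of configuration spaces have since been found by Petersen \cite{Pe}, extending work of Getzler \cite{Ge}, and by H\^o \cite{Ho21}; see \cite{Kn24} for a survey. On the complex line, Kapranov and Schechtman \cite{KS}, following \cite{BFS}, match extension by zero from configuration spaces with tensor algebras. For the universal property on an arbitrary scheme, however, the only proof we know is the original one. This paper gives a simpler proof.

\subsection{Factorization algebras}
Informally, a factorization algebra $B$ on $X$ is a compatible family of sheaves $B^{(n)}$ on the powers $X^n$ which split as external products where the points are distinct. Let $j$ be the inclusion of the complement of all diagonals in $X^n$. A map $j_!j^!\cF^{\boxtimes n}\to B^{(n)}$ is the same as its restriction to that complement. So a map $\cF\to B^{(1)}$ should have exactly one multiplicative extension to the sheaves $j_!j^!\cF^{\boxtimes n}$.

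We make this mapping property the basis of the proof. Call a sheaf \emph{cellular} for a stratum if maps out of it depend only on the restriction of the target to that stratum. Such a sheaf has two advantages. Coproducts defined on it, with all their coherences, need only be given over the stratum. And a map between two such sheaves is an equivalence as soon as it is one over the stratum. We therefore never have to examine what happens when points collide.

\subsection{Summary of main results}
Let $X$ be a scheme, and let $\delta\colon X\to\Ran X$ and $g\colon\Conf X\to\Ran X$ be the natural maps. For $\cF\in\Shv(X)$, let $T\cF\in\Shv(\Conf X)$ be the sheaf defined by the external powers of $\cF$. We prove the following, with the hypotheses and the definition of $\Fact(X)$ used in \cite{Ho17}.

\begin{thm}[H\^o; see Theorem~\ref{thm:main}]
The functor $g_!\circ T\colon\Shv(X)\to\Shv(\Ran X)$ lifts to a functor $\Free_{E_X}$ with values in $\Fact(X)$, and there is an adjunction
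\[
\Free_{E_X}\colon\Shv(X)\rightleftarrows\Fact(X)\colon\delta^!.
\]
\end{thm}

The plan of restricting to configurations and then extending by zero is H\^o's. He carries it out in three steps.
\begin{enumerate}[\quad(1)]
\item He builds a second chiral tensor product, on $\Shv(\Conf X)$, and makes $g^!$ symmetric monoidal by means of a morphism of monoids in correspondences.
\item He proves that $g_!$ preserves factorizability. This uses $*$-pullbacks on prestacks, a factorization of $g$ through $\Sym X$, pseudo-proper base change, and a separate K\"unneth formula for each factor.
\item He equips $T\cF$ with a coalgebra structure and identifies $\Shv(X)$ with the factorization algebras on $\Conf X$.
\end{enumerate}
Here one computation, Lemma~\ref{lem:key}, does the work of both (1) and (2). It rests on a single K\"unneth formula, valid for all maps of prestacks for a formal reason. No tensor product is constructed on $\Conf X$, and $*$-pullbacks, $\Sym X$ and pseudo-properness do not occur. The coherence data in (3) come from the universal property of a cofree coalgebra. The proof of the theorem uses neither a result of \cite{Ho17} nor Koszul duality.

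\subsection{Contents}
\S\ref{sec:prestacks} contains the K\"unneth formula and the definition of cellular sheaves. The theorem is proved in \S\ref{sec:EX}. In \S\ref{sec:Lie} we recall how the description by Lie algebras follows from it. The appendix records three facts from category theory.

\subsection{Conventions and notation}
\subsubsection{Category theory}
Categories are $\infty$-categories. Symmetric monoidal structures and coalgebras are non-unital.

\subsubsection{Algebraic geometry}
Schemes are separated and of finite type over an algebraically closed field $k$. The category $\Shv(S)$ is the ind-completion of the constructible derived category of $S$. The coefficients are $\mathbb{Q}_\ell$ or $\overline{\mathbb{Q}}_\ell$, or any field of characteristic $0$ if $k=\mathbb{C}$. On schemes we use the standard properties of the six operations: base change, the open--closed triangle, and the compatibility of $f_!$ and $f^!$ with $\boxtimes$.

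As usual, we identify a finite disjoint union of schemes with the corresponding coproduct of prestacks, and we ignore the value of a prestack on the empty scheme. Neither convention affects sheaves.

\section{Sheaves on prestacks}\label{sec:prestacks}

We use the definitions of \cite{Ga}.

\subsection{Pullback and pushforward}\label{subsec:functors}
A prestack $\cY$ is a presheaf of spaces on schemes, and $\Shv(\cY)=\lim_{S\to\cY}\Shv(S)$, the limit being taken along $!$-pullbacks. Restriction, written $M|_{\cZ}$, always means $!$-pullback. Limits and colimits in $\Shv(\cY)$ are computed on each $S$. Hence $f^!$ preserves both, and has a left adjoint $f_!$, for every map $f$ of prestacks. The external product extends to prestacks; it commutes with restriction, and with colimits in each variable.

A map of prestacks is \'etale, an open embedding or a closed embedding if its base change to every scheme is such a map of schemes. Base change for schemes and \S\ref{app:limits} give the following.
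\begin{enumerate}[\quad(a)]
\item If $v$ is \'etale, then $v^!$ has a right adjoint $v_*$, which commutes with base change and with colimits.
\item If $i$ is a closed embedding, then $i_!$ commutes with base change. So $i_!$ is fully faithful, and its values vanish on the complement.
\item If $w$ is an open embedding, then $w_*$ is fully faithful by (a). Since $w_!\dashv w^!\dashv w_*$, so is $w_!$.
\end{enumerate}

\subsection{The K\"unneth formula}
In general $f_!$ cannot be computed scheme by scheme. We avoid it by the familiar device of passing to right adjoints.

\begin{lem}\label{lem:kunneth}
For arbitrary maps of prestacks $f_1,f_2$, the canonical morphism
\[
(f_1\times f_2)_!(M\boxtimes N)\to f_{1!}M\boxtimes f_{2!}N
\]
is an equivalence.
\end{lem}

\begin{proof}
Treating one factor at a time, we may assume that $f_2$ is the identity of a prestack $\cY'$. Write $f=f_1$ and $f'=f\times\id$. For each prestack $\cY$, let $H$ be the right adjoint of $-\boxtimes N\colon\Shv(\cY)\to\Shv(\cY\times\cY')$. On passing to right adjoints, the lemma says that the base change morphism
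\[
f^!H\to Hf'^! \tag{$*$}
\]
is an equivalence.

Suppose that $f$ is a map of schemes. For any sheaf $P$ on the target of $f'$, the map
\[
\Map(f_!M\boxtimes N,P)\to\Map(M\boxtimes N,f'^!P)
\]
is the limit, over schemes $S'\to\cY'$, of the same maps with $\cY'$ replaced by $S'$. These are equivalences by the K\"unneth formula for schemes. Thus the lemma holds for $f$, and $(*)$ is an equivalence.

By \S\ref{app:limits}, it follows that $H$ is computed scheme by scheme on every prestack $\cY$. Hence $(*)$ is an equivalence for every $f$.
\end{proof}

\subsection{Cellular sheaves}
We borrow the following terms from homotopy theory \cite{DF}.

\begin{defn}
Let $z\colon\cZ\to\cY$ be a map of prestacks. A morphism in $\Shv(\cY)$ is a \emph{$\cZ$-equivalence} if $z^!$ takes it to an equivalence. A sheaf $M$ is \emph{$\cZ$-cellular} if $\Map(M,-)$ takes $\cZ$-equivalences to equivalences.
\end{defn}

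\begin{lem}\label{lem:cell}\leavevmode
\begin{enumerate}[\quad(i)]
\item If $f$ factors through $z$, then every sheaf $f_!M$ is $\cZ$-cellular. Direct sums of $\cZ$-cellular sheaves are $\cZ$-cellular.
\item A $\cZ$-equivalence between $\cZ$-cellular sheaves is an equivalence.
\item Let $v\colon\cY'\to\cY$ be \'etale and put $\cZ'=\cZ\times_{\cY}\cY'$. Then $v_*$ takes $\cZ'$-equivalences to $\cZ$-equivalences, and $v^!$ takes $\cZ$-cellular sheaves to $\cZ'$-cellular sheaves.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $f_!\dashv f^!$ and the definition. Part (ii) is the Yoneda lemma in the category of $\cZ$-cellular sheaves. In (iii), the first claim is base change for $v_*$, and the second follows from the first by adjunction.
\end{proof}

\section{$E_X$-algebras}\label{sec:EX}

After recalling the definitions, we exhibit one factorization algebra whose restriction to $X$ is a given sheaf $\cF$. We then show that extending it by zero from each stratum separately produces the free one.

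\subsection{$\Conf X$ and $\Ran X$}
\subsubsection{}
An $S$-point of $\Ran X$ is a non-empty finite subset of $X(S)$. Every such point lifts to $X^I$ for some finite set $I$. Let $U_n\subset X^n$ be the complement of all diagonals. Then $\Conf_nX=U_n/\Sigma_n$ is the sub-prestack of $\Ran X$ of $n$-element subsets with pairwise disjoint graphs. We write
\[
U_n\xrightarrow{\ p\ }\Conf_nX\xrightarrow{\ g_n\ }\Ran X,\qquad \delta=g_1.
\]
Over any scheme, $p$ is a trivial $\Sigma_n$-torsor. So $p^!$ is conservative, and the unit induces an equivalence $M\simeq(p_*p^!M)^{\Sigma_n}$.

For $\cF\in\Shv(X)$, let $T_n\cF\in\Shv(\Conf_nX)$ be given by the equivariant sheaf $\cF^{\boxtimes n}|_{U_n}$. These are the components of $T\cF$ on $\Conf X=\bigsqcup_{n\ge1}\Conf_nX$, and $g_!T\cF=\bigoplus_ng_{n!}T_n\cF$.

\begin{lem}\label{lem:strata}
The functor $g_{n!}$ is fully faithful, and $g_m^!g_{n!}=0$ for $m>n$.
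\end{lem}

\begin{proof}
Let $\Ran_{\ge n}X\subset\Ran X$ be the open locus where there are at least $n$ distinct points. The preimage of $\Conf_nX$ in $X^I$ is the disjoint union, over partitions of $I$ into $n$ blocks, of the corresponding diagonals intersected with the preimage of $\Ran_{\ge n}X$. These intersections are pairwise disjoint and closed in that preimage. So $g_n$ is a closed embedding into $\Ran_{\ge n}X$ followed by an open embedding. For $m>n$, the prestack $\Conf_mX$ lies in $\Ran_{\ge n}X\setminus\Conf_nX$. Now apply \S\ref{subsec:functors}(b) and (c).
\end{proof}

\subsubsection{}\label{sss:Gamma}
Put $\Gamma_n=g_{n!}g_n^!$. For $M\in\Shv(\Ran X)$, the sheaf $\Gamma_nM$ is $\Conf_nX$-cellular. By Lemma~\ref{lem:strata}, it vanishes on $\Conf_mX$ for $m>n$, and the counit $\varepsilon\colon\Gamma_nM\to M$ is a $\Conf_nX$-equivalence.

\subsection{Factorizable sheaves}
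\subsubsection{}
Let $j\colon(\Ran X)^r_{\mathrm{disj}}\to(\Ran X)^r$ be the open locus of $r$-tuples of mutually disjoint subsets, and let $u\colon(\Ran X)^r_{\mathrm{disj}}\to\Ran X$ take their union. The base change of $u$ to $X^I$ is a disjoint union of open subschemes of $X^I$, indexed by the surjections $I\to\{1,\dots,r\}$. In particular $u$ is \'etale.

We write $\otimes$ for the chiral symmetric monoidal structure on $\Shv(\Ran X)$ \cite{FG,Ra}. It is given by
\[
M_1\otimes\dots\otimes M_r=u_*j^!(M_1\boxtimes\dots\boxtimes M_r),
\]
with constraints induced by those of union and of $\boxtimes$. If $B$ is a commutative coalgebra for $\otimes$, its $r$-fold coproduct is adjoint to a map
\[
\mu_r\colon u^!B\to j^!B^{\boxtimes r}.
\]

\begin{defn}
The coalgebra $B$ is \emph{factorizable} if every $\mu_r$ is an equivalence. The category $\Fact(X)$ of factorization algebras, or $E_X$-algebras, is the full subcategory of $\CoAlg(\Shv(\Ran X))$ on the factorizable coalgebras.
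\end{defn}

\subsubsection{}\label{sss:W}
For a tuple $a=(a_1,\dots,a_r)$ of positive integers with sum $|a|$, put $W_a=j^{-1}(\prod_i\Conf_{a_i}X)$. Cardinality is additive in disjoint unions, so
\[
W_{r,n}:=u^{-1}(\Conf_nX)=\bigsqcup_{|a|=n}W_a.
\]
In particular $W_{n,n}=U_n$, and $u$ restricts there to $p$. Thus $\mu_n$ restricts to a map
\[
\varphi_n\colon B|_{U_n}\to(\delta^!B)^{\boxtimes n}|_{U_n}.
\]

\begin{lem}\label{lem:criterion}
A coalgebra $B$ is factorizable if and only if every $\varphi_n$ is an equivalence.
\end{lem}

\begin{proof}
Only sufficiency needs proof. Let $|a|=n$ and pull back along the torsor $U_n\to W_a$. Coassociativity gives $\varphi_n\simeq(\varphi_{a_1}\boxtimes\dots\boxtimes\varphi_{a_r})\circ\mu_r$ there. So $\mu_r$ is an equivalence on every $W_a$. Any scheme over $(\Ran X)^r_{\mathrm{disj}}$ has a finite stratification whose strata map to the $W_a$, and restriction to the strata is conservative.
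\end{proof}

\subsection{Cofree coalgebras}
The next coalgebra is known from \cite{BD,FG} as the Chevalley complex of an abelian chiral Lie algebra. We check its properties directly.

\begin{lem}\label{lem:cofree}
For $\cF\in\Shv(X)$, there is a cofree commutative coalgebra $\coFree\cF$ on the sheaf $\delta_!\cF$. It is factorizable, its projection to $\delta_!\cF$ induces an equivalence $\delta^!\coFree\cF\simeq\cF$, and $g^!\coFree\cF\simeq T\cF$ naturally in $\cF$.
\end{lem}

\begin{proof}
Put $V=\delta_!\cF$ and consider the limit $\prod_{r\ge1}(V^{\otimes r})^{\Sigma_r}$. A chiral product of more than $|I|$ factors vanishes on $X^I$. So the product over $r$ is a direct sum, and the same holds if each factor is tensored with a sheaf $M$. In characteristic $0$ the invariants are coinvariants. Since $M\otimes-$ preserves colimits, it preserves this limit. By \S\ref{app:cofree}, the limit is the cofree coalgebra.

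By Lemma~\ref{lem:strata}, $\delta^!V\simeq\cF$ and $V$ vanishes on $\Conf_mX$ for $m>1$. Base change and \S\ref{sss:W} then show that $g_n^!V^{\otimes r}=0$ for $r\ne n$, and that $g_n^!V^{\otimes n}\simeq p_*p^!T_n\cF$ equivariantly. Hence
\[
g_n^!\coFree\cF\simeq(p_*p^!T_n\cF)^{\Sigma_n}\simeq T_n\cF.
\]
For $n=1$ this is the claim about the projection. By the description of the coproduct in \S\ref{app:cofree}, the $n$-fold coproduct restricts on $\Conf_nX$ to the unit $T_n\cF\to p_*p^!T_n\cF$. Its adjoint $\varphi_n$ is therefore an equivalence, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Cellular coalgebras}
The following computation is the heart of the proof.

\begin{lem}\label{lem:key}
For $M_1,\dots,M_r\in\Shv(\Ran X)$ and $n\ge1$, the map
\[
\bigoplus_{|a|=n}j^!(\Gamma_{a_1}M_1\boxtimes\dots\boxtimes\Gamma_{a_r}M_r)\longrightarrow j^!(M_1\boxtimes\dots\boxtimes M_r)
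\]
induced by $\varepsilon$ is a $W_{r,n}$-equivalence, and its source is $W_{r,n}$-cellular.
\end{lem}

\begin{proof}
Restrict to $W_b$, where $|b|=n$, and use \S\ref{sss:Gamma}. If $a\ne b$, then $b_i>a_i$ for some $i$, so the summand indexed by $a$ vanishes. The summand indexed by $b$ maps to the target by an equivalence.

By Lemma~\ref{lem:kunneth}, the external product of the $\Gamma_{a_i}M_i$ is a $!$-pushforward from $\prod_i\Conf_{a_i}X$. The second claim now follows from Lemma~\ref{lem:cell}(i) and (iii), with $\cZ=\bigsqcup_{|a|=n}\prod_i\Conf_{a_i}X$ and $v=j$.
\end{proof}

\subsubsection{}
Graded sheaves $E=(E_n)_{n\ge1}$ on $\Ran X$ form a symmetric monoidal category, with $(E\otimes E')_n=\bigoplus_{a+b=n}E_a\otimes E'_b$. The functor $\tot E=\bigoplus_nE_n$ is symmetric monoidal. Let $\Cell$ be the full subcategory of those $E$ for which each $E_n$ is $\Conf_nX$-cellular. Let $\CoAlg(\Cell)$ be the category of graded commutative coalgebras whose underlying object lies in $\Cell$. For a sheaf $M$ on $\Ran X$, put $\Gamma M=(\Gamma_nM)_{n\ge1}\in\Cell$.

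\begin{prop}\label{prop:Gamma}
There is an adjunction
\[
\tot\colon\CoAlg(\Cell)\rightleftarrows\CoAlg(\Shv(\Ran X))\colon\Gamma
\]
whose right adjoint and counit are given on underlying sheaves by $\Gamma$ and $\varepsilon$. If $B$ is factorizable, then so is $\tot\Gamma B$.
\end{prop}

\begin{proof}
Apply $u_*$ to the map of Lemma~\ref{lem:key}. By Lemma~\ref{lem:cell}(iii), we get a $\Conf_nX$-equivalence
\[
(\Gamma M_1\otimes\dots\otimes\Gamma M_r)_n\to M_1\otimes\dots\otimes M_r.
\]
For $E\in\Cell$, apply $\Map(E_n,-)$ and take the product over $n$. This gives
\[
\Map(E,\Gamma M_1\otimes\dots\otimes\Gamma M_r)\xrightarrow{\ \sim\ }\Map(\tot E,M_1\otimes\dots\otimes M_r),
\]
and Lemma~\ref{lem:lift} yields the adjunction.

The map $\mu_r$ of $\tot\Gamma B$ is the direct sum over $n$ of the top arrows in the squares
\[
\xymatrix{
u^!\Gamma_nB\ar[r]\ar[d] & \bigoplus_{|a|=n}j^!(\Gamma_{a_1}B\boxtimes\dots\boxtimes\Gamma_{a_r}B)\ar[d]\\
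u^!B\ar[r]^-{\mu_r} & j^!B^{\boxtimes r}.
}
\]
These commute because $\varepsilon$ is a map of coalgebras. The vertical arrows are $W_{r,n}$-equivalences with $W_{r,n}$-cellular sources: the left one by \S\ref{sss:Gamma} and Lemma~\ref{lem:cell}(iii), the right one by Lemma~\ref{lem:key}. If the bottom arrow is an equivalence, then so is the top one, by Lemma~\ref{lem:cell}(ii).
\end{proof}

\subsection{Free $E_X$-algebras}
Put $Q=\Gamma\circ\coFree\colon\Shv(X)\to\CoAlg(\Cell)$, and define $\Free_{E_X}=\tot\circ\,Q$.

\begin{thm}\label{thm:main}
The functor $\Free_{E_X}$ takes values in $\Fact(X)$ and is left adjoint to $\delta^!\colon\Fact(X)\to\Shv(X)$. The underlying sheaf of $\Free_{E_X}\cF$ is $g_!T\cF$, naturally in $\cF$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cofree} and Proposition~\ref{prop:Gamma}, the coalgebra $\Free_{E_X}\cF$ is factorizable, and its underlying sheaf is $\bigoplus_ng_{n!}g_n^!\coFree\cF\simeq g_!T\cF$.

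For $E\in\CoAlg(\Cell)$, put $\ev E=\delta^!E_1$. We have natural equivalences
\begin{align*}
\Map(E,Q\cF)&\simeq\Map(\tot E,\coFree\cF)\\
&\simeq\prod_{n\ge1}\Map(E_n,\delta_!\cF)\simeq\Map(\ev E,\cF).
\end{align*}
For the last one, the factors with $n>1$ are contractible because $\delta_!\cF$ vanishes on $\Conf_nX$. For $n=1$ we use that $\delta_!$ is fully faithful and that $E_1\simeq\delta_!\delta^!E_1$, by Lemma~\ref{lem:cell}(ii). Thus $\ev\dashv Q$. The counit is the equivalence $\delta^!\Gamma_1\coFree\cF\simeq\delta^!\coFree\cF\simeq\cF$. Hence $Q$ is fully faithful, and $\ev$ takes each unit $\eta\colon E\to Q\ev E$ to an equivalence.

Suppose that $\tot E$ is factorizable. The degree $n$ part of its map $\varphi_n$ is then an equivalence
\[
E_n|_{U_n}\simeq(\ev E)^{\boxtimes n}|_{U_n},
\]
natural in $E$. The same applies to $Q\ev E$. So the degree $n$ part of $\eta$ is a $\Conf_nX$-equivalence, and $\eta$ is an equivalence by Lemma~\ref{lem:cell}(ii).

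For $B\in\Fact(X)$, Proposition~\ref{prop:Gamma} allows us to take $E=\Gamma B$, and we obtain $\Gamma B\simeq Q\delta^!B$. Therefore
\[
\Map(\Free_{E_X}\cF,B)\simeq\Map(Q\cF,\Gamma B)\simeq\Map(Q\cF,Q\delta^!B)\simeq\Map(\cF,\delta^!B),
\]
naturally in $\cF$ and $B$.
\end{proof}

\begin{rmk}
The grading on $Q\cF$ is the cardinality grading of \cite{Ho17}. The proof also gives a way to recognize free algebras: if $E\in\CoAlg(\Cell)$ and $\tot E$ is factorizable, then $\tot E$ is free on $\delta^!E_1$.
\end{rmk}

\section{The description via Lie algebras}\label{sec:Lie}

H\^o accompanies the theorem with a second formula for $\Free_{E_X}$. It follows by uniqueness of adjoints, and we repeat his deduction for completeness. Nothing above depends on this section.

\subsection{Chiral Koszul duality}
Let $\Lie^{\ch}(X)$ and $\Lie^\star(X)$ be the categories of chiral Lie algebras and $\star$-Lie algebras on $X$. We quote three results of \cite{FG}. They are written there for $D$-modules; like \cite{Ho17}, we use their constructible versions.
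\begin{enumerate}[\quad(i)]
\item The Chevalley complex is an equivalence $C^{\ch}\colon\Lie^{\ch}(X)\to\Fact(X)$ (Theorem~1.2.4).
\item The forgetful functor $\Lie^{\ch}(X)\to\Lie^\star(X)$ has a left adjoint $U^{\ch}$ (Theorem~6.4.2 and Corollary~6.4.3).
\item The composite $C^{\ch}U^{\ch}$ is the $\star$-Chevalley complex $C^\star$, regarded as a chiral coalgebra (Proposition~6.1.2).
\end{enumerate}
A $\star$-operation between sheaves on $X$ is a map $\cF_1\boxtimes\dots\boxtimes\cF_r\to\Delta_*\mathcal{G}$, where $\Delta$ is the diagonal \cite{BD}. By $\Delta^*\dashv\Delta_*$, a $\star$-Lie algebra is thus a Lie algebra for the ordinary tensor product on $\Shv(X)$. Let $\Free_{\Lie}$ denote the free Lie algebra functor for that product.

\subsection{$\Free_{E_X}$ as a Chevalley complex}

\begin{prop}
There are natural equivalences
\[
\Free_{E_X}\cF\simeq C^{\ch}U^{\ch}\Free_{\Lie}(\cF[-1])\simeq C^\star\Free_{\Lie}(\cF[-1]).
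\]
\end{prop}

\begin{proof}
The functor $\delta^!$ kills chiral products of two or more factors, so $\delta^!C^{\ch}L\simeq L[1]$. Under (i), the functor $\delta^!$ therefore becomes the forgetful functor $\Lie^{\ch}(X)\to\Lie^\star(X)\to\Shv(X)$ followed by $[1]$. Take left adjoints, using Theorem~\ref{thm:main} and (ii), and then apply (iii).
\end{proof}

\appendix
\section{Categorical remarks}

\subsection{Adjoints and limits}\label{app:limits}
Let $\Phi_s\colon\cC_s\to\cD_s$ be a natural transformation between diagrams of categories. Suppose that each $\Phi_s$ has a right adjoint, and that the base change morphisms between these adjoints and the transition functors are equivalences. Then $\lim_s\Phi_s$ has a right adjoint, and it is computed termwise. The same holds for left adjoints. See \cite[Corollary~4.7.4.18]{HA}.

\subsection{Cofree coalgebras}\label{app:cofree}
Let $V$ be an object of a symmetric monoidal category $\cC$. Suppose that the limit $C=\prod_{r\ge1}(V^{\otimes r})^{\Sigma_r}$ exists and is preserved by $M\otimes-$ for every $M$. Then $C$ is a commutative coalgebra, and the first projection $\pi\colon C\to V$ induces equivalences
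\[
\Map_{\CoAlg(\cC)}(B,C)\simeq\Map_{\cC}(B,V).
\]
The $r$-fold coproduct followed by $\pi^{\otimes r}$ is the structure map $C\to V^{\otimes r}$ of the limit. This is the usual formula for a free commutative algebra, applied to $\cC^{\mathrm{op}}$; see \cite[\S3.1.3]{HA}.

\subsection{Adjunctions}
Let $\Phi\colon\cD\to\cC$ be a symmetric monoidal functor. Let $\cD_0\subset\cD$ be a full subcategory, not necessarily closed under $\otimes$. Write $\CoAlg(\cD_0)$ for the full subcategory of $\CoAlg(\cD)$ on the coalgebras with underlying object in $\cD_0$. The following is a form of the pointwise criterion for relative adjunctions \cite[\S7.3.2]{HA}.

\begin{lem}\label{lem:lift}
Suppose given, for each $M\in\cC$, an object $\Gamma M\in\cD_0$ and a map $\varepsilon\colon\Phi\Gamma M\to M$. Assume that the induced maps
\[
\Map_{\cD}(E,\Gamma M_1\otimes\dots\otimes\Gamma M_r)\to\Map_{\cC}(\Phi E,M_1\otimes\dots\otimes M_r)
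\]
are equivalences for all $r\ge1$, $E\in\cD_0$ and $M_i\in\cC$. Then $\Phi\colon\CoAlg(\cD_0)\to\CoAlg(\cC)$ has a right adjoint, given on underlying objects by $\Gamma$, with counit $\varepsilon$.
\end{lem}

\begin{proof}
Let $\mathcal{O}$ be the $\infty$-operad $(\cC^{\mathrm{op}})^\otimes$, over the category $\mathrm{Surj}$ of finite sets and partially defined surjections. Its objects are finite tuples of objects of $\cC$. The space of morphisms $(M_i)_{i\in I}\to(N_s)_{s\in J}$ over $\alpha\colon I\to J$ is
\[
\prod_{s\in J}\Map_{\cC}\Bigl(N_s,\bigotimes_{\alpha(i)=s}M_i\Bigr).
\]
Let $\mathcal{P}\subset(\cD^{\mathrm{op}})^\otimes$ be the full suboperad on the objects of $\cD_0$.

The maps $\varepsilon$ define morphisms $(M_i)\to\Phi(\Gamma M_i)$ in $\mathcal{O}$ lying over identities. By the formula above and the hypothesis, they induce equivalences
\[
\Map_{\mathcal{P}}\bigl((\Gamma M_i),(E_s)\bigr)\simeq\Map_{\mathcal{O}}\bigl((M_i),(\Phi E_s)\bigr).
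\]
So $\Phi\colon\mathcal{P}\to\mathcal{O}$ has a left adjoint $\Gamma$ relative to $\mathrm{Surj}$, with these morphisms as unit. The unit is given entry by entry, so $\Gamma$ preserves inert morphisms, that is, projections onto subtuples.

Composition with $\Gamma$ and $\Phi$ therefore gives an adjunction between the categories of inert-preserving sections of $\mathcal{O}$ and $\mathcal{P}$ over $\mathrm{Surj}$. By definition, these categories are $\CoAlg(\cC)^{\mathrm{op}}$ and $\CoAlg(\cD_0)^{\mathrm{op}}$.
\end{proof}

\begin{thebibliography}{Kn24}

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc. Colloq. Publ. 51, 2004.

\bibitem[BFS]{BFS} R.~Bezrukavnikov, M.~Finkelberg and V.~Schechtman, \emph{Factorizable sheaves and quantum groups}, Lecture Notes in Math. 1691, Springer, 1998.

\bibitem[DF]{DF} E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. 1622, Springer, 1996.

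\bibitem[FG]{FG} J.~Francis and D.~Gaitsgory, \emph{Chiral Koszul duality}, Selecta Math. (N.S.) 18 (2012), 27--87; arXiv:1103.5803.

\bibitem[Ga]{Ga} D.~Gaitsgory, \emph{The Atiyah--Bott formula for the cohomology of the moduli space of bundles on a curve}, arXiv:1505.02331.

\bibitem[Ge]{Ge} E.~Getzler, \emph{Resolving mixed Hodge modules on configuration spaces}, Duke Math. J. 96 (1999), 175--203.

\bibitem[H17]{Ho17} Q.~P.~H\^o, \emph{Free factorization algebras and homology of configuration spaces in algebraic geometry}, Selecta Math. (N.S.) 23 (2017); arXiv:1512.04490.

\bibitem[H21]{Ho21} Q.~P.~H\^o, \emph{Homological stability and densities of generalized configuration spaces}, Geom. Topol. 25 (2021); arXiv:1802.07948.

\bibitem[KS]{KS} M.~Kapranov and V.~Schechtman, \emph{Shuffle algebras and perverse sheaves}, arXiv:1904.09325.

\bibitem[Kn17]{Kn17} B.~Knudsen, \emph{Betti numbers and stability for configuration spaces via factorization homology}, Algebr. Geom. Topol. 17 (2017); arXiv:1405.6696.

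\bibitem[Kn24]{Kn24} B.~Knudsen, \emph{Lie algebras and the (co)homology of configuration spaces}, arXiv:2412.14909.

\bibitem[Lu]{HA} J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[Pe]{Pe} D.~Petersen, \emph{Cohomology of generalized configuration spaces}, Compos. Math. 156 (2020); arXiv:1807.07293.

\bibitem[Ra]{Ra} S.~Raskin, \emph{Chiral categories}, preprint, 2015.

\end{thebibliography}

\end{document}
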